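\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathfrak{S}_p}
\newcommand{\ecp}{{\rm Esscom}_p}
\newcommand{\eci}{{\rm Esscom}_\infty}
\newcommand{\efp}{{\rm Essfix}_p}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Essential commutants of noncommutative Hardy algebras]{Essential commutants and essential fixed-points of noncommutative Hardy algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

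\begin{abstract}
Let $A$ be a finite subdiagonal algebra in the sense of Arveson, acting on its Hardy space $H^2$ or on any other invariant subspace of a normal representation of the ambient von Neumann algebra.
We prove that an operator commutes with $A$ modulo the compact operators if and only if it is a compact perturbation of a Toeplitz operator whose Hankel operator is compact.
We also determine the operators that are fixed, modulo a Schatten class or the compact operators, by all inner elements of $A$.
This extends the theorems of Davidson (1977) and Xia (2009) from the unit disc to all finite subdiagonal algebras.
A by-product is a noncommutative version of Carath\'eodory's theorem on approximation by inner functions.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, Hilbert spaces are separable, $\Sp$ ($1\leq p<\infty$) is the Schatten class, and $\mathfrak{S}_\infty=\cK$ is the class of compact operators.
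Following Hasegawa \cite{Has}, we attach to an algebra $\mathcal{A}\subset\cB(\cH)$ its {\it essential commutant} and its {\it essential fixed-points}:
\begin{align*}
\ecp(\mathcal{A})&=\{X\in\cB(\cH) \mid Xa-aX\in\Sp \text{ for all } a\in\mathcal{A}\},\\
\efp(\mathcal{A})&=\{X\in\cB(\cH) \mid v^*Xv-X\in\Sp \text{ for all isometries } v\in\mathcal{A}\}.
\end{align*}
For a von Neumann algebra both sets equal $\mathcal{A}'+\Sp$.
This is due to Johnson and Parrott \cite{JP} and Popa \cite{Po} for $p=\infty$, and to Hoover \cite{Ho} for $p<\infty$.
The basic non-self-adjoint example is the algebra of analytic Toeplitz operators on $H^2(\mathbb{T})$.
Davidson \cite{Da} showed that its essential commutant is $T(H^\infty+C)+\cK$, and Xia \cite{Xi}, answering a question of Douglas, showed that its essential fixed-points are $T(L^\infty)+\cK$.
Davidson's theorem has been carried over to several commuting variables \cite{DEE,EE}, and Schatten class versions of both theorems are known there \cite{DES}.
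On the noncommutative side, essential commutants have been studied for nest algebras \cite{CP} and nest subalgebras of von Neumann algebras \cite{GL}.
Hasegawa \cite{Has} computed both sets for semicrossed products by abelian semigroups when the commutant of the coefficient algebra contains no non-zero compact operator, and obtained partial results in other cases.
As observed in \cite{DES}, his method depends on the underlying abelian group.

The standard noncommutative version of $H^\infty$ is due to Arveson \cite{Ar}; see \cite{BL} for a survey.
Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$.
A $\sigma$-weakly closed unital subalgebra $A\subset M$ is a {\it finite subdiagonal algebra} if $A+A^*$ is $\sigma$-weakly dense in $M$ and the $\tau$-preserving conditional expectation $\Phi$ onto $D:=A\cap A^*$ is multiplicative on $A$.
Examples are $M$ itself, weak$^*$ Dirichlet algebras, analytic crossed products by trace-preserving automorphisms, nest subalgebras of $M$, and the analytic algebras of ordered groups.
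In this paper we prove the theorems of Davidson and Xia for every such $A$.

Let $M\subset\cB(\cL)$, let $\cH\subset\cL$ be any closed $A$-invariant subspace, and let $P$ be the projection onto $\cH$.
For $Y\in\cB(\cL)$ put
$$T_Y:=PY|_{\cH},\qquad H_Y:=(1-P)Y|_{\cH},$$
and write $T(\mathfrak{F})=\{T_Y\mid Y\in\mathfrak{F}\}$.
For $Y\in M'$ these are the {\it Toeplitz} and the {\it Hankel} operator with symbol $Y$.
The main case is $\cL=L^2(M)$ and $\cH=H^2$, the closure of $A$; then $M'$ consists of the right multiplications, and we recover the operators studied in \cite{Ma,Pr}.

\begin{theorem}\label{thmA}
Let $X:\cH\to\cL$ be a bounded operator such that $Xa-aX:\cH\to\cL$ is compact for every $a\in A$.
Then $X=Y|_{\cH}+K$ with $Y\in M'$ and $K$ compact.
If $M$ is diffuse and $Xa-aX\in\Sp$ for every $a\in A$, then $K$ can be taken in $\Sp$.
\end{theorem}

\begin{corollary}\label{corA}
The equality
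$$\ecp(T(A))=\{T_Y\mid Y\in M',\ H_Y\in\Sp\}+\Sp$$
holds for $p=\infty$, and it holds for all $1\leq p\leq\infty$ when $M$ is diffuse.
\end{corollary}

For $A=H^\infty(\mathbb{T})$ this is Davidson's theorem, because Hartman's theorem identifies the symbols of compact Hankel operators with $H^\infty+C$.

The {\it inner elements} of $A$ are the unitaries of $M$ that lie in $A$; they form a semigroup $\cU(A)$.
When $\cH=H^2$, the isometries in $T(A)$ are exactly the $T_v$ with $v\in\cU(A)$, since $A+A^*$ is dense.
A projection $r\in M$ is called {\it invariant} if $(1-r)Ar=0$.

\begin{theorem}\label{thmB}
Let $N$ be the von Neumann algebra generated by $\cU(A)$, and let $1\leq p\leq\infty$.
An operator $X\in\cB(\cH)$ satisfies $T_v^*XT_v-X\in\Sp$ for all $v\in\cU(A)$ if and only if $X\in T(N')+\Sp$.
In particular,
$$\efp(T(A))=T(N')+\Sp\qquad\text{on } H^2.$$
Moreover, $N=M$ if and only if every invariant projection is central.
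\end{theorem}

Thus Xia's theorem holds verbatim whenever all invariant projections are central.
For diffuse $M$ it fails on $H^2$ in every other case (Remark \ref{remN}).
The proof has to produce inner elements, and it shows that there are many of them.
For instance, if $M$ is a II$_1$ factor and $A\neq M$ has no non-trivial invariant projection, then $\cU(A)$ is $\sigma$-weakly dense in the unit ball of $A$ (Proposition \ref{measure} and Lemma \ref{cara}).

The proofs in \cite{Da,Xi,Has,DES} find the symbol of $X$ by averaging over commuting isometries.
A general subdiagonal algebra comes with no such family, and it may have no inner elements outside $D$.
Our substitute is Proposition \ref{gen}: up to a projection of trace at most $1/k$, the right $A$-module $L^2(M)$ has $k$ generators.
This yields isometric columns over $A$, of fixed length, that push most of $M$ into $A$.
Conjugating $X$ by them leads to a derivation of the whole of $M$, to which a theorem of Galatan and Popa \cite{GP} applies.
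Since that theorem contains Popa's, we do not obtain a new proof of the self-adjoint case.

Section 2 contains the facts on subdiagonal algebras that we need, including Proposition \ref{gen}.
Theorems \ref{thmA} and \ref{thmB} are proved in Sections 3 and 4.
Section 5 makes the answers explicit for diffuse diagonals and for ordered groups.

\section{Preliminaries}
We write $\|x\|_2=\tau(x^*x)^{1/2}$, $\dist_2$ for the corresponding distance, $(A)_1$ for the unit ball of $A$, and $A_0=A\cap\ker\Phi$.
On bounded subsets of $M$, convergence in $\|\cdot\|_2$ is strong$^*$ convergence on $\cL$.
The space $A^m$ consists of columns.
We use three standard facts \cite{Ar,Ex,La}; see also \cite{BL}.
\begin{itemize}
\item[(S1)] $A=\{x\in M\mid \tau(xa)=0\text{ for all }a\in A_0\}$.
\item[(S2)] Every positive invertible element of $M$ can be written as $a^*a$ and as $bb^*$, where $a,a^{-1},b,b^{-1}\in A$.
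\item[(S3)] If $D=\C1$, then $|\tau(a)|\leq\exp\tau(\log|a|)$ for every invertible $a\in A$.
\end{itemize}
They also apply to the subdiagonal algebras $A^*\subset M$, $M_m(A)\subset M_m(M)$, and $eAe\subset eMe$ for a projection $e\in D$.

An operator $S\in\cB(\cL)$ is {\it smooth} if $\|x_nS\|+\|Sx_n\|\to0$ for every bounded sequence $x_n\in M$ with $\|x_n\|_2\to0$.
By Galatan and Popa \cite[Theorem 0.2]{GP}, every derivation $\Delta$ of $M$ into the smooth operators has the form $\Delta(x)=[S,x]$ with $S$ smooth and $\|S\|\leq\|\Delta\|$.
We use this as follows.
Call a bounded sequence $\xi_n\in\cL$ {\it concentrated} if $(1-e_n)\xi_n\to0$ for some projections $e_n\in M$ with $\tau(e_n)\to0$.

\begin{lemma}\label{GP}
Let $Z\in\cB(\cL)$, and suppose that $\|[Z,x_n]\|\to0$ whenever $x_n\in M$ is bounded and $\|x_n\|_2\to0$.
Then there is $Y\in M'$ with $\|Y\|\leq3\|Z\|$ such that $(Z-Y)\xi_n\to0$ for every concentrated sequence $\xi_n$.
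\end{lemma}
\begin{proof}
The identities $x[Z,y]=[Z,xy]-[Z,x]y$ and $[Z,y]x=[Z,yx]-y[Z,x]$ show that $[Z,y]$ is smooth for each $y\in M$.
Take $S$ as above for $\Delta=[Z,\cdot\,]$ and put $Y=Z-S$.
\end{proof}

The next lemma is an elementary substitute for the peaking elements of Ueda \cite{Ue}.

\begin{lemma}\label{peak}
For every positive $h\in M$ there are $f,g\in A$ with $f^*f=gg^*=(1+h)^{-1}$ and $\|1-f\|_2^2,\ \|1-g\|_2^2\leq\tau(h)$.
\end{lemma}
\begin{proof}
Write $1+h=bb^*$ as in (S2).
Then $\Phi(b)$ is invertible, and after multiplying $b$ on the right by a unitary of $D$ we may assume that $\Phi(b)\geq0$.
The contraction $f=b^{-1}$ satisfies
$$\tau(f)=\tau(\Phi(b)^{-1})\geq\tau(\Phi(b))^{-1}\geq\|b\|_2^{-1}\geq1-\tau(h)/2,$$
so $\|1-f\|_2^2\leq2-2\tau(f)\leq\tau(h)$.
To find $g^*$, apply this to $A^*$.
\end{proof}

We say that a bounded sequence $x_n\in M$ is {\it asymptotic} to a set $\mathfrak{F}\subset M$ if $\dist_2(x_n,\mathfrak{F})\to0$.

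\begin{lemma}\label{kap}
A sequence of contractions that is asymptotic to $A$ {\rm(}resp.\ $A_0${\rm)} is asymptotic to its unit ball.
Consequently, if $x_n$ is asymptotic to $A$, then $\dist(x_n\xi,\cH)\to0$ for every $\xi\in\cH$.
Also, a product of two sequences asymptotic to $A$ is asymptotic to $A$, and to $A_0$ if one of the factors is.
\end{lemma}
\begin{proof}
Let $\|x_n\|\leq1$ and $\|a_n-x_n\|_2<\varepsilon_n\to0$ with $a_n\in A$ (resp.\ $A_0$).
Take $g_n$ from Lemma \ref{peak} for $h=\varepsilon_n^{-1}|a_n-x_n|^2$.
Then $\|(a_n-x_n)g_n\|\leq\varepsilon_n^{1/2}$ and $\|1-g_n\|_2\leq\varepsilon_n^{1/2}$.
So the contractions $(1+\varepsilon_n^{1/2})^{-1}a_ng_n$ approximate $x_n$ in $\|\cdot\|_2$.
The remaining assertions follow at once.
\end{proof}

\begin{lemma}\label{col}
For $x_1,\dots,x_k\in M$ and $\varepsilon>0$ there are $c,b_1,\dots,b_k\in A^{k+1}$ with $c^*c=1$ and $\|cx_i-b_i\|<\varepsilon$ for all $i$.
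\end{lemma}
\begin{proof}
Let $x$ be the row $(1,x_1,\dots,x_k)$ and let $t>0$.
Choose $G\in M_{k+1}(A)$ with $G^*G=(x^*x+t)/(1+t)$, and call its columns $c,b_1,\dots,b_k$.
Then $c^*c=1$ and $b_i-cx_i=G\omega_i$, where the column $\omega_i$ has the entry $-x_i$ in position $0$, the entry $1$ in position $i$, and zeros elsewhere.
As $x\omega_i=0$, we get $\|b_i-cx_i\|^2\leq t(1+\|x_i\|^2)$.
\end{proof}

\begin{lemma}\label{null}
Let $z$ be the central projection for which $Mz$ is atomic and $M(1-z)$ is diffuse.
Then $z$ is a sum of projections of $D$ that are minimal in $M$.
Moreover, there are contractions $u_n\in A(1-z)$ with $u_n\to0$ $\sigma$-weakly and $u_n^*u_n\to1-z$ strongly.
\end{lemma}
\begin{proof}
Suppose first that $D=\C1\neq M$. We construct contractions $u_n\in A$ with $u_n\to0$ $\sigma$-weakly and $\|u_n\|_2\to1$.

The algebra $M$ is infinite dimensional.
Otherwise each $a\in A_0$ would be nilpotent, as $\tau(a^j)=0$ for all $j\geq1$.
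Then $A_0$ would be a non-zero nilpotent algebra, and there would be a non-zero $b\in A_0$ with $A_0b=0$.
By (S1), $bb^*\in D=\C1$, which is impossible for a non-zero nilpotent $b$.

So there are non-zero projections $q_n\in M$ with $\tau(q_n)\to0$.
Choose $t_n\in(0,1)$ with $t_n^{\tau(q_n)}\to0$ and $v_n\in A$ with $v_n^*v_n=1-q_n+t_nq_n$.
Then $v_n^*v_n\to1$ in $\|\cdot\|_2$, and $\tau(v_n)\to0$ by (S3).
Since $\tau$ is multiplicative on $A$, we have $\tau((v_n^i)^*v_n^j)=\tau(v_n)^{j-i}+o(1)$ for $i\leq j$.
Hence for each $m$ the vectors $v_n,v_n^2,\dots,v_n^m$ are asymptotically orthonormal in $L^2(M)$.
By Bessel's inequality, given finitely many vectors of $L^2(M)$, one of these powers is almost orthogonal to all of them, provided that $m$ and then $n$ are large.
This gives $u_n$.

In general, let $\{e_j\}$ be a maximal orthogonal family of minimal projections of $D$, and let $z'$ be the sum of those $e_j$ with $e_jMe_j=\C e_j$.
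For each of the other $e_j$, apply the above to $e_jAe_j$.
In the diffuse algebra $(1-\sum_je_j)D(1-\sum_je_j)$, take the powers of a Haar unitary.
The direct sum is a $\sigma$-weakly null sequence of contractions $u_n\in(1-z')A(1-z')$ with $u_n^*u_n\to1-z'$.
So $(1-z')M(1-z')$ has no finite dimensional summand, that is, it is diffuse.
Since $z'Mz'$ is atomic, $z'=z$.
\end{proof}

The following proposition is the key to both theorems.

\begin{proposition}\label{gen}
Let $e\in M$ be a projection and $k\geq1$.
There are $y_1,\dots,y_k\in eM$ and an invariant projection $r$ such that
\begin{itemize}
\item[(i)] the closure of $y_1A+\dots+y_kA$ in $L^2(M)$ contains $eL^2(M)(1-r)$;
\item[(ii)] $k\,\tau(rz)\leq\tau(ez)$ for every central projection $z\in M$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $E$ be the Banach space of rows of length $k$ over $eM$.
For $y\in E$ let $Q_y$ be the projection of $eL^2(M)$ onto the orthogonal complement of $yA^k$.
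For each $\xi\in eL^2(M)$ the function $y\mapsto\|Q_y\xi\|_2=\inf_{a\in A^k}\|\xi-ya\|_2$ is upper semicontinuous.
By Baire's theorem there is a point $y$ at which these functions are continuous for a countable dense set of $\xi$, and hence for all $\xi$.
Fix this $y$ and let $V$ be the range of $Q_y$.
For $b\in V$ we then have
\begin{equation}\label{eqQ}
\|b-Q_{y'}b\|_2^2=\|b\|_2^2-\|Q_{y'}b\|_2^2\to0\qquad(y'\to y).
\end{equation}
Let $r$ be the supremum of the right supports of the elements of $V$.
Then $eL^2(M)(1-r)\perp V$, which is (i).
Since $VA^*\subset V$, we have $rA^*(1-r)=0$, so $r$ is invariant.

Let $s\in M_k(M)$ be the complement of the right support of $y$, and choose $a_n\in M_k(A)$ with $a_na_n^*=s+1/n$.
Then $\|a_n\|^2\leq1+1/n$ and $\|ya_n\|\to0$.
Let $b\in V$ and $\varepsilon>0$.
By \eqref{eqQ} there is $\rho>0$ such that $\|b-Q_{y+\rho x}b\|_2\leq\varepsilon$ for all contractions $x\in E$.
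If $a$ is a column of $a_n$, then $Q_{y+\rho x}b$ is orthogonal to $(y+\rho x)a$, and therefore
$$|\langle xa,b\rangle|\leq2\varepsilon+|\langle xa,Q_{y+\rho x}b\rangle|\leq2\varepsilon+\rho^{-1}\|ya_n\|\,\|b\|_2 .$$
Let $\alpha_n$ be the $(i,j)$ entry of $a_n$, for fixed $i,j$.
Taking the supremum over those $x$ whose only non-zero entry is the $i$th, we obtain $\|\alpha_nb^*\|_1\to0$.
If $b$ is bounded, this gives $\|\alpha_nb^*\|_2\to0$.
In general the same follows by cutting $b^*$ on the right with spectral projections of $|b^*|$.
Now $\{\zeta\in L^2(M)\mid\|\alpha_n\zeta\|_2\to0\}$ is a closed right $M$-module containing $V^*$, so it contains $r$.
Thus $\|\alpha_nr\|_2\to0$.

Let $\Tr$ be the trace on $M_k(M)$ with $\Tr(1)=k$.
The right support of $y$ is equivalent to a subprojection of $e$.
Hence, for central $z$,
$$k\tau(z)-\tau(ez)\leq\Tr(sz)\leq\Tr(a_n^*a_nz)\leq(1+1/n)\,k\,\tau((1-r)z)+o(1),$$
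and (ii) follows.
\end{proof}

\section{Proof of Theorem \ref{thmA}}
In this section $X:\cH\to\cL$ is bounded and $\delta(a):=Xa-aX$ is compact for every $a\in A$.
We have $\delta(ab)=\delta(a)b+a\delta(b)$.
We apply $X$, $P$ and $\delta$ entrywise to columns.
The hypothesis on $X$ passes to $M_m(A)$ acting on $\cH^m\subset\cL^m$, and also to $X-Y|_\cH$ for $Y\in M'$.
For von Neumann algebras, part (i) of the next lemma goes back to \cite{JP,Po}.

\begin{lemma}\label{cont}
Let $a_n\in A$, $x_n\in M$ and $\xi_n,\eta_n\in\cH$ be bounded sequences.
\begin{itemize}
\item[(i)] If $\|a_n\|_2\to0$, then $\|\delta(a_n)\|\to0$.
\item[(ii)] If $\xi_n$ is concentrated, then $\delta(a_n)\xi_n\to0$.
\item[(iii)] If $\|x_n\|_2\to0$ and $\eta_n-x_n\xi_n\to0$, then $X\eta_n-x_nX\xi_n\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\varepsilon>0$, and let $\{K_j\}$ be a countable dense set of compact operators $\cH\to\cL$.
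The complete metric space $((A)_1,\|\cdot\|_2)$ is covered by the closed sets $\{a\mid\|\delta(a)-K_j\|\leq\varepsilon\}$.
One of them has an interior point $a_0$.
Given $x\in(A)_1$, Lemma \ref{peak} provides $f,g\in A$ with
$$f^*f=1-|x|/2,\qquad gg^*=1-|x^*|/2,\qquad \|1-f\|_2^2,\ \|1-g\|_2^2\leq\|x\|_2 .$$
Put $b=ga_0f$. For $\xi,\eta\in\cL$ the Cauchy--Schwarz inequality gives
$$|\langle(b+x/2)\xi,\eta\rangle|\leq\|f\xi\|\,\|g^*\eta\|+\tfrac12\||x|^{1/2}\xi\|\,\||x^*|^{1/2}\eta\|\leq\|\xi\|\,\|\eta\| .$$
So $b$ and $b+x/2$ lie in $(A)_1$, and both are close to $a_0$ when $\|x\|_2$ is small.
In that case $\|\delta(x)\|\leq4\varepsilon$.

(ii) Let $e_n$ be projections as in the definition, and choose $\lambda_n\to\infty$ with $\lambda_n\tau(e_n)\to0$.
Take $f_n$ from Lemma \ref{peak} for $h=\lambda_ne_n$.
Then $f_n\xi_n\to0$ and $\|1-f_n\|_2\to0$.
Now apply (i) to
$$\delta(a_n)\xi_n=\delta(a_n)f_n\xi_n+\delta(a_n(1-f_n))\xi_n-a_n\delta(1-f_n)\xi_n .$$

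(iii) By Lemma \ref{col} there are $c_n,b_n\in A^2$ with $c_n^*c_n=1$ and $\|c_nx_n-b_n\|\to0$.
Then $\|\delta(b_n)\|\to0$ by (i).
The spectral projections of $|x_n^*|$ for $(\|x_n\|_2^{1/2},\infty)$ show that $\eta_n$ is concentrated, so $\delta(c_n)\eta_n\to0$ by (ii).
Hence
$$c_n(X\eta_n-x_nX\xi_n)=X(c_n\eta_n-b_n\xi_n)+o(1)=o(1),$$
and $c_n$ is an isometry.
\end{proof}

\begin{lemma}\label{loc}
Let $M$ be diffuse, $R\in M'$ a projection and $C\geq0$.
If
$$\|X\xi_n\|\leq C\|(1-R)\xi_n\|+o(1)$$
holds for all concentrated sequences in $\cH$, then it holds for all weakly null sequences in $\cH$.
\end{lemma}
\begin{proof}
Let $\varepsilon>0$.
By hypothesis there is $t>0$ such that $\|X\xi\|\leq C\|(1-R)\xi\|+\varepsilon$ whenever $\xi\in\cH$ is a unit vector and $\|(1-e)\xi\|\leq t$ for some projection $e$ with $\tau(e)\leq t$.
Hence
\begin{equation}\label{eqloc}
\|X\xi\|\leq C\|(1-R)\xi\|+\varepsilon\|\xi\|+t^{-1}\|X\|\,\|(1-e)\xi\|
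\end{equation}
for all $\xi\in\cH$ and all projections $e$ with $\tau(e)\leq t$.
Take projections $e_1,\dots,e_m\in M$ with sum $1$ and $\tau(e_i)\leq t$.
For $\gamma>0$ choose $a_i\in A$ with $a_i^*a_i=(e_i+\gamma)/(1+m\gamma)$, so that $\sum_ia_i^*a_i=1$.
If $a_i=v_i|a_i|$ and $e_i'=v_ie_iv_i^*$, then $\|(1-e_i')a_i\|^2\leq\gamma$.
Apply \eqref{eqloc} to $a_i\xi$ and $e_i'$. By Minkowski's inequality,
$$\Big(\sum_i\|Xa_i\xi\|^2\Big)^{1/2}\leq C\|(1-R)\xi\|+\big(\varepsilon+t^{-1}\|X\|(m\gamma)^{1/2}\big)\|\xi\| .$$
For small $\gamma$ the last term is at most $2\varepsilon\|\xi\|$.
If $\xi_n\to0$ weakly, then $\delta(a_i)\xi_n\to0$, so
$\|X\xi_n\|^2=\sum_i\|a_iX\xi_n\|^2=\sum_i\|Xa_i\xi_n\|^2+o(1)$.
As $\varepsilon$ is arbitrary, we are done.
\end{proof}

\begin{proposition}\label{approx}
Let $M$ be diffuse and $k\geq1$.
There are $Y\in M'$ with $\|Y\|\leq3\|X\|$ and a projection $r\in M$ with $\tau(r)\leq1/k$ such that
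$$\|(X-Y)\xi_n\|\leq\|X\|\,\|r\xi_n\|+o(1)$$
for every weakly null sequence $\xi_n\in\cH$.
\end{proposition}
\begin{proof}
Take $y_1,\dots,y_k$ and $r$ from Proposition \ref{gen} with $e=1$, and put $m=k+1$.
By Lemma \ref{col} there are $c_n\in A^m$ with $c_n^*c_n=1$ such that the norm distance from each $c_ny_i$ to $A^m$ tends to $0$.
Then the entries of $c_nx(1-r)$ are asymptotic to $A$ for every $x\in M$.
Let $R\in M'$ be the projection onto the closed span of $M(1-r)\cH$.
By Lemma \ref{kap},
\begin{equation}\label{eqdeep}
\dist(c_n\zeta,\cH^m)\to0\qquad(\zeta\in R\cL).
\end{equation}
Passing to a subsequence, we may assume that $Z_n:=c_n^*XPc_n\in\cB(\cL)$ converges weakly to some $Z$. Note that $\|Z\|\leq\|X\|$.

We claim that $ZR$ satisfies the hypothesis of Lemma \ref{GP}.
If not, there are $\varepsilon>0$, contractions $x_j\in M$ with $\|x_j\|_2\to0$, and unit vectors $\zeta_j\in R\cL$ such that $\|[Z,x_j]\zeta_j\|>\varepsilon$.
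Choose $n=n(j)$ so large that $\|[Z_n,x_j]\zeta_j\|>\varepsilon$ and that $c_n\zeta_j$ and $c_nx_j\zeta_j$ are within $1/j$ of $\cH^m$; this is possible by \eqref{eqdeep}.
Put
$$x_j'=c_nx_jc_n^*\in M_m(M),\qquad\xi_j=Pc_n\zeta_j,\qquad\eta_j=Pc_nx_j\zeta_j .$$
Then $\|x_j'\|_2\to0$ and $\eta_j-x_j'\xi_j\to0$.
Since $m$ is fixed, Lemma \ref{cont}(iii) for $M_m(A)$ yields
$$[Z_n,x_j]\zeta_j=c_n^*(X\eta_j-x_j'X\xi_j)\to0,$$
a contradiction.

Let $Y\in M'$ be the operator that Lemma \ref{GP} assigns to $ZR$, and let $\xi_j\in\cH$ be concentrated.
On $\cH$ we have $Z_n-X=c_n^*\delta(c_n)$.
So $\|(Z-X)\xi_j\|\leq\sup_n\|\delta(c_n)\xi_j\|$, which tends to $0$ by Lemma \ref{cont}(ii).
Also $(ZR-Y)\xi_j\to0$.
Therefore
$$\|(X-Y)\xi_j\|\leq\|X\|\,\|(1-R)\xi_j\|+o(1).$$
By Lemma \ref{loc} this remains true for weakly null sequences.
Finally, $(1-R)\xi=(1-R)r\xi$ for $\xi\in\cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} when $M$ is diffuse]
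Take $u_n$ from Lemma \ref{null}.
We may assume that $u_n^*Xu_n:\cH\to\cL$ converges weakly to some $X_0$.
Let $Y_k,r_k$ be given by Proposition \ref{approx}.
For $\xi\in\cH$ the sequence $u_n\xi$ is weakly null, and $u_n^*Y_ku_n\xi\to Y_k\xi$.
Hence
$$\|X_0\xi-Y_k\xi\|\leq\|X\|\sup_n\|r_ku_n\xi\| .$$
The right-hand side tends to $0$ as $k\to\infty$, because $r_ku_n$ is a contraction with $\|r_ku_n\|_2\leq k^{-1/2}$.
So $X_0=Y|_\cH$ for any weak cluster point $Y\in M'$ of the bounded sequence $Y_k$.

The operator $K=X-Y|_\cH$ is the weak limit of $-u_n^*\delta(u_n)$.
By Lemma \ref{cont}(ii), $K\xi_j\to0$ for every concentrated sequence in $\cH$.
Lemma \ref{loc}, applied to $K$ with $R=1$, shows that $K$ is compact.
If $\delta(A)\subset\Sp$, then $\delta:A\to\Sp$ is bounded by the closed graph theorem.
As the norm of $\Sp$ is weakly lower semicontinuous, $K\in\Sp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} in general]
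Write $z=\sum_je_j$ as in Lemma \ref{null}, with $e_j\in D$ minimal in $M$.
Since $P$ commutes with $D$, the operator $XP$ commutes modulo $\cK$ with the abelian von Neumann algebra generated by the $e_j$.
By \cite{JP} we may subtract a compact operator and assume that $X$ commutes with every $e_j$.
The diffuse summand has been dealt with, so we may assume that $z=1$.

Let $z_i$ be the minimal central projections of $M$.
Each $Mz_i$ has matrix units $e_{jl}$ whose diagonal consists of some of the projections $e_j$.
The algebra $Az_i$ is spanned by the matrix units it contains, and $Az_i+(Az_i)^*=Mz_i$.
So the relation $e_{jl}\in A$ is a total preorder, and we may number the indices so that $e_{1l}\in A$ for all $l$.
Put $Y_i=\sum_le_{l1}XPe_{1l}$.
Then $Y_i\in M'z_i$ and $\|Y_i\|\leq\|X\|$. On $\cH$,
$$Y_i-Xz_i=\sum_le_{l1}\delta(e_{1l})e_{ll}$$
is compact, with norm $\max_l\|\delta(e_{1l})\|$.
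If there are infinitely many $z_i$, then $\tau(z_i)\to0$, and these norms tend to $0$ by Lemma \ref{cont}(i).
So $Y=\sum_iY_i$ has the required property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
Regard $X\in\ecp(T(A))$ as a map into $\cL$ and write $X=Y|_\cH+K$ by Theorem \ref{thmA}.
Then $X=T_Y+PK$ and $H_Y=-(1-P)K$.
Conversely, $T_Ya-aT_Y=aH_Y-H_Ya$ on $\cH$ for $Y\in M'$ and $a\in A$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}
We first construct inner elements.
Recall that the operators affiliated with $M$ form a topological algebra for convergence in measure, and that on bounded subsets of $M$ this is convergence in $\|\cdot\|_2$.

\begin{proposition}\label{measure}
Suppose that every invariant projection is central.
Then there is a central projection $z$ of $M$ such that $M(1-z)\subset A$ and $A_0$ is a subset of $Mz$ that is dense in measure.
\end{proposition}
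\begin{proof}
Let $B$ be the set of elements of $M$ that are limits in measure of elements of $A$.
It is an algebra whose unit ball is $\|\cdot\|_2$-closed, so it is $\sigma$-weakly closed.
We show that $B=M$.

Let $q$ be a central projection, and choose $g\in A$ with $|g|=1+q$.
Then $g$ is normal, its spectrum lies on the circles of radii $1$ and $2$, and $q$ is the spectral projection of the larger circle.
Remove from each circle an open arc of small spectral measure.
What remains has connected complement, so Runge's theorem shows that polynomials in $g$ approximate $q$ in measure.
Thus $B$ contains the center of $M$.

On a summand $L^\infty(\Omega;M_n(\C))$ of type I$_n$, the algebra $B$ is therefore given by a measurable field of unital subalgebras of $M_n(\C)$.
If these were proper on a set of positive measure, Burnside's theorem and a measurable selection would produce a non-central invariant projection.
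So $B$ contains the summand.

Let $Mq$ be the summand of type II$_1$, and let $e\leq q$ be a projection with center-valued trace $(1-1/n)q$.
Take $y=y_1$ and $r$ from Proposition \ref{gen} with $k=1$.
Since $r$ is central, $\tau(r)\leq\tau(er)\leq(1-1/n)\tau(r)$, so $r=0$.
Hence $yA$ is dense in $eL^2(M)$, and the right support $e'\leq q$ of $y$ is equivalent to $e$.
Given $x\in M$, choose $a_j\in A$ with $\|y(a_j-x)\|_2\to0$.
Multiplying by the partial inverse of $y$, we see that $e'(a_j-x)\to0$ in measure.
As $qa_j\in B$ and $\tau(q-e')\leq1/n$ with $n$ arbitrary, $qx\in B$.
This proves $B=M$.

It follows that the elements of $M$ in the measure closure of $A_0$ form a $\sigma$-weakly closed two-sided ideal $Mz$.
Since $A_0(1-z)=0$, (S1) gives $M(1-z)\subset A$.
\end{proof}

Call a sequence of unitaries $w_n\in M$ {\it absorbing} if $w_nx$ is asymptotic to $A_0$ for every $x\in M$.
For $f\in M$ with $\|f\|<1$ and a unitary $w\in M$, the M\"obius transform
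$$\Theta(f,w)=f+(1-ff^*)^{1/2}w(1+f^*w)^{-1}(1-f^*f)^{1/2}$$
is unitary (see \cite{Har}).
The formula shows that $\Theta(f,w)\theta=\Theta(f\theta,w\theta)$ for every unitary $\theta$.

\begin{lemma}\label{cara}
Suppose that $A_0$ is dense in $M$ in measure.
\begin{itemize}
\item[(i)] For $f\in A$ with $\|f\|<1$ there is a unitary $\alpha\in M$ such that, for every absorbing sequence $w_n$, the sequence $\Theta(f,\alpha^*w_n)$ is asymptotic to $A$ and converges $\sigma$-weakly to $f$.
\item[(ii)] $\cU(A)$ is $\sigma$-weakly dense in $(A)_1$.
\item[(iii)] A sequence of unitaries that is asymptotic to $A$ is asymptotic to $\cU(A)$.
\item[(iv)] There is an absorbing sequence in $\cU(A)$.
\end{itemize}
\end{lemma}
\begin{proof}
We first find an absorbing sequence in $M$.
Let $\{x_j\}$ be a $\|\cdot\|_2$-dense sequence in $M$.
Given $n$, there are $a_j\in A_0$ and a projection $e$ with $\tau(e)<1/n$ and $\|(1-e)(x_j-a_j)\|<1/n$ for $j\leq n$.
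Take $b\in A$ with $b^*b=(1+\lambda e)^{-1}$, where $\lambda$ is so large that $\|b(x_j-a_j)\|<2/n$ for $j\leq n$.
The unitary $w_n=b|b|^{-1}$ satisfies $\|w_n-b\|_2\leq n^{-1/2}$, and $ba_j\in A_0$.
So $w_n$ is absorbing.

(i) By (S2), $(1-ff^*)^{1/2}=b\alpha$ with $b\in A$ and $\alpha$ unitary.
With $d=-f^*\alpha^*$ and $d'=(1-f^*f)^{1/2}$ we have
$$\Theta(f,\alpha^*w_n)=f+\sum_{j\geq0}b(w_nd)^jw_nd',$$
and the series converges in norm, uniformly in $n$.
By Lemma \ref{kap} each term is asymptotic to $A_0$.
For the same reason, for $x\in M$,
$$\tau(b(w_nd)^jw_nd'x)=\tau((w_nd)^jw_nd'xb)\to0 .$$

(ii) In the compact metrizable space $(A)_1$ with the $\sigma$-weak topology, the sets $\{a\mid\|a\|_2>1-1/n\}$ are open.
They are dense by (i) and Lemma \ref{kap}.
Their intersection is $\cU(A)$, so Baire's theorem applies.

(iii) Let $\theta_n$ be such a sequence, and choose $a_n\in(A)_1$ with $\|\theta_n-a_n\|_2\to0$.
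By (ii) there are $v_n\in\cU(A)$ with $\tau(\theta_n^*(v_n-a_n))\to0$.
Then $\tau(\theta_n^*v_n)\to1$, that is, $\|\theta_n-v_n\|_2\to0$.

(iv) Apply (iii) to an absorbing sequence.
\end{proof}

The next lemma is a local form of the Douglas--Rudin approximation of unimodular functions by quotients of inner functions.

\begin{lemma}\label{DR}
Suppose that $A_0$ is dense in $M$ in measure.
Let $\theta_n\in M$ be unitaries with $\|\theta_n-1\|_2\to0$, and let $\xi_n,\eta_n\in\cL$ be bounded.
Then there are $v_n,v_n'\in\cU(A)$, tending to $1$ in $\|\cdot\|_2$, such that $(v_n\theta_n-v_n')\xi_n\to0$ and $(v_n\theta_n-v_n')\eta_n\to0$.
\end{lemma}
\begin{proof}
Fix $\varepsilon\in(0,1)$ and put $s=1-\varepsilon^2/4$.
Choose $\lambda>0$ such that $\|\Theta(f_1,w)-\Theta(f_2,w)\|\leq\varepsilon$ for all unitaries $w$ whenever $\|f_1\|,\|f_2\|\leq s$ and $\|f_1-f_2\|\leq\lambda^{-1/2}$.
Let $\theta$ be a unitary with $2\lambda^{1/2}\|\theta-1\|_2<\varepsilon^2/2$.
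Take $f_0$ from Lemma \ref{peak} for $h=\lambda(\theta-1)(\theta-1)^*$, and put $f=sf_0$.
Then
$$\|f\theta-f\|\leq\lambda^{-1/2},\qquad 2-2\operatorname{Re}\tau(f)\leq 2(1-s)+2\|1-f_0\|_2<\varepsilon^2 .$$
Let $w_j$ be absorbing; then so is $w_j\theta$.
With $\alpha$ as in Lemma \ref{cara}(i), put $\Theta_j=\Theta(f,\alpha^*w_j)$ and $\Theta_j'=\Theta(f,\alpha^*w_j\theta)$.
Since $\Theta_j\theta=\Theta(f\theta,\alpha^*w_j\theta)$, we have $\|\Theta_j\theta-\Theta_j'\|\leq\varepsilon$.
Both sequences are asymptotic to $\cU(A)$ and converge $\sigma$-weakly to $f$.
So, given $\xi,\eta\in\cL$, a large $j$ provides $v,v'\in\cU(A)$ with $\|v-1\|_2,\|v'-1\|_2<\varepsilon$ and $\|(v\theta-v')\zeta\|\leq2\varepsilon\|\zeta\|$ for $\zeta=\xi,\eta$.
Apply this to $\theta_n,\xi_n,\eta_n$, letting $\varepsilon$ tend to $0$ slowly.
\end{proof}

\begin{proposition}\label{xia}
Suppose that $A_0$ is dense in $M$ in measure.
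If $X\in\cB(\cH)$ and $\kappa(v):=T_v^*XT_v-X\in\Sp$ for all $v\in\cU(A)$, then $X\in T(M')+\Sp$.
\end{proposition}
\begin{proof}
{\it Step 1: continuity.}
The space $(\cU(A),\|\cdot\|_2)$ is complete, and
\begin{equation}\label{eqcoc}
\kappa(v)=\kappa(v_0v)-T_v^*\kappa(v_0)T_v\qquad(v_0,v\in\cU(A)).
\end{equation}
Let $\varepsilon>0$.
As in Lemma \ref{cont}(i), there is $v_0$ such that $\|\kappa(v_0v)-\kappa(v_0)\|\leq\varepsilon$ for $v$ near $1$.
As $v\to1$ we have $T_v^*\to1$ strongly, so $T_v^*\kappa(v_0)T_v\to\kappa(v_0)$ in norm by compactness.
Hence $\|\kappa(v)\|\to0$ as $\|v-1\|_2\to0$.

Let $\theta_n\in M$ be unitaries with $\|\theta_n-1\|_2\to0$.
Let $\xi_n,\eta_n,\xi_n',\eta_n'\in\cH$ be bounded, with $\xi_n'-\theta_n\xi_n\to0$ and $\eta_n'-\theta_n\eta_n\to0$.
With $v_n,v_n'$ from Lemma \ref{DR}, we have $v_n\xi_n'-v_n'\xi_n\to0$ and $v_n\eta_n'-v_n'\eta_n\to0$. Therefore
\begin{equation}\label{eqRC}
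\langle X\xi_n',\eta_n'\rangle-\langle X\xi_n,\eta_n\rangle=\langle\kappa(v_n')\xi_n,\eta_n\rangle-\langle\kappa(v_n)\xi_n',\eta_n'\rangle+o(1)\to0 .
\end{equation}

{\it Step 2: the symbol.}
Let $w_n\in\cU(A)$ be absorbing and such that $w_n^*XPw_n$ converges weakly to some $Z\in\cB(\cL)$.
Let $R\in M'$ be the projection onto the closed span of $M\cH$.
Then $Z=RZR$, and $\dist(w_n\zeta,\cH)\to0$ for $\zeta\in R\cL$.

Let $\theta_j\in M$ be unitaries with $\|\theta_j-1\|_2\to0$, and let $\zeta_j,\zeta_j'\in R\cL$ be unit vectors.
For $n=n(j)$ large enough,
$$\langle(\theta_j^*Z\theta_j-Z)\zeta_j,\zeta_j'\rangle=\langle XPw_n\theta_j\zeta_j,Pw_n\theta_j\zeta_j'\rangle-\langle XPw_n\zeta_j,Pw_n\zeta_j'\rangle+o(1),$$
and the four vectors to which $P$ is applied are within $1/j$ of $\cH$.
By \eqref{eqRC} for the unitaries $w_n\theta_jw_n^*$, this tends to $0$.
So $\|[Z,\theta_j]\|\to0$.
A self-adjoint contraction $x$ is the imaginary part of the unitary $(1-x^2)^{1/2}+ix$, which is near $1$ when $\|x\|_2$ is small.
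Hence Lemma \ref{GP} applies to $Z$. Let $Y\in M'$ be the resulting operator, and put $W=X-T_Y$.

Let $\xi_j,\eta_j\in\cH$ be concentrated. Taking suprema, we may use the same projections $e_j$ for both.
For $n=n(j)$ large enough,
$$\langle Y\xi_j,\eta_j\rangle=\langle Z\xi_j,\eta_j\rangle+o(1)=\langle Xw_n\xi_j,w_n\eta_j\rangle+o(1).$$
Since $M$ is finite, there is a unitary $\theta_j$ with $\theta_je_j=w_ne_j$ that equals $1$ outside $e_j\vee w_ne_jw_n^*$.
Then $\|\theta_j-1\|_2\to0$, and \eqref{eqRC} gives $\langle W\xi_j,\eta_j\rangle\to0$.

{\it Step 3: compactness.}
Let $\varepsilon>0$.
As in \eqref{eqloc}, the last conclusion yields $t\in(0,1)$ such that
\begin{equation}\label{eqform}
|\langle W\xi,\eta\rangle|\leq\varepsilon\|\xi\|\|\eta\|+t^{-1}\|W\|\big(\|(1-e)\xi\|\|\eta\|+\|\xi\|\|(1-e)\eta\|\big)
\end{equation}
for $\xi,\eta\in\cH$ and projections $e$ with $\tau(e)\leq t$.
We have $\tau(w_n^j)\to0$ for each $j\geq1$, so the spectral distribution of $w_n$ tends to Haar measure, uniformly on arcs.
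Fix $u=w_n$ such that every arc $\{\lambda\in\mathbb{T}\mid|\lambda-\lambda_0|\leq t\}$, $\lambda_0\in\mathbb{T}$, has measure at most $t$.
Let $\omega_1,\dots,\omega_m$ be the $m$th roots of unity, and let $e_i$ be the spectral projection of $u$ for the arc centered at $\omega_i$.
Put $g_i=m^{-1}\sum_{j=0}^{m-1}(\bar\omega_iu)^j\in A$.
Then
$$\sum_ig_i^*g_i=1,\qquad\|(1-e_i)g_i\|\leq\frac2{mt},\qquad\sum_iT_{g_i}^*WT_{g_i}=\frac1m\sum_{j=0}^{m-1}T_u^{*j}WT_u^j .$$
The last operator is a compact perturbation of $W$, because $T_u^*T_YT_u=T_Y$.
By \eqref{eqform} and the Cauchy--Schwarz inequality its norm is at most $\varepsilon+4\|W\|t^{-2}m^{-1/2}$.
Letting $m\to\infty$ and then $\varepsilon\to0$, we conclude that $W$ is compact.

{\it Step 4: the case $p<\infty$.}
The sets $\{v\mid\|\kappa(v)\|_{\Sp}\leq n\}$ are closed and cover $\cU(A)$.
By Baire's theorem and \eqref{eqcoc}, $\kappa$ is bounded in $\Sp$ on a neighborhood of $1$.
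For $0<s<1$, Lemma \ref{cara}(ii) gives $v_n\in\cU(A)$ converging $\sigma$-weakly to $s1$.
Then $\|v_n-1\|_2^2\to2-2s$, so $\kappa(v_n)$ is bounded in $\Sp$ if $s$ is close to $1$.
Since $W$ is compact, $\kappa(v_n)=T_{v_n}^*WT_{v_n}-W$ converges weakly to $(s^2-1)W$.
Hence $W\in\Sp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $Y\in N'$, then $T_v^*T_YT_v=T_Y$ for $v\in\cU(A)$. This proves the `if' part of the first assertion.
An invariant projection $r$ commutes with every $v\in\cU(A)$, since $vrv^*\leq r$ and the traces agree.
So $r$ is central if $N=M$.

Let $X$ satisfy $T_v^*XT_v-X\in\Sp$ for all $v\in\cU(A)$.
Assume first that every invariant projection is central, and take $z$ from Proposition \ref{measure}.
Then $z\in D$.
By Lemma \ref{cara}(ii) for $Az$, the inner elements generate $Mz$. They also generate $M(1-z)\subset A$, so $N=M$.
Since $2z-1\in\cU(A)$, the off-diagonal corners of $X$ with respect to $z\cH\oplus(1-z)\cH$ are in $\Sp$.
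Proposition \ref{xia} applies to the corner on $z\cH$.
The space $(1-z)\cH$ reduces $M$, so the theorems of Johnson--Parrott, Popa and Hoover apply to the other corner.
Thus $X\in T(M')+\Sp$.

In general, consider the von Neumann subalgebras $Q\subset M$ that contain $\cU(A)$ and whose $\tau$-preserving conditional expectation satisfies $E_Q(A)\subset A$.
Along a decreasing chain the expectations converge pointwise in $\|\cdot\|_2$ to that of the intersection.
By Zorn's lemma there is a minimal such $Q$.
It contains $D$, and $A\cap Q=E_Q(A)$ is a finite subdiagonal algebra of $Q$ with the same inner elements as $A$.
Let $r\in Q$ be a projection invariant for $A\cap Q$, and put $Q_1=Q\cap\{r\}'$.
As above, $\cU(A)\subset Q_1$.
By (S1) for $A\cap Q$ we have $rQ(1-r)\subset A$.
Hence $E_{Q_1}(a)=a-ra(1-r)\in A$ for $a\in A\cap Q$, and so $E_{Q_1}(A)\subset A$.
Minimality forces $Q_1=Q$, that is, $r$ is central in $Q$.
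The previous paragraph, applied to $A\cap Q\subset Q$, now gives $Q=N$ and $X\in T(N')+\Sp$.
\end{proof}

\section{Examples and a question}
When the diagonal is diffuse, as it is for every nest subalgebra of a II$_1$ factor, the answer has the same form as for von Neumann algebras.

\begin{corollary}
If $D$ is diffuse, then $\ecp(T(A))=T(A)'+\Sp$ for $1\leq p\leq\infty$.
\end{corollary}
\begin{proof}
For $Y\in M'$ the operator $H_Y^*H_Y$ commutes with $D$.
If it is compact, it vanishes, because $D$ has no non-zero finite dimensional normal representation.
Then $T_Y\in T(A)'$, and Corollary \ref{corA} applies.
\end{proof}

At the other extreme, let $G\neq\{1\}$ be a countable group with a right invariant total order, for example a free group or a braid group.
Let $M=L(G)$, and let $A$ consist of the elements whose Fourier coefficients are supported in $G_+=\{g\mid g\geq1\}$.
Then $D=\C1$ and $H^2=\ell^2(G_+)$.
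Write $\rho(y)$ for right multiplication by $y\in M$.

\begin{corollary}
On $\ell^2(G_+)$ we have $\efp(T(A))=T(\rho(M))+\Sp$ for $1\leq p\leq\infty$.
Moreover,
$$\eci(T(A))=T(\rho(A+C^*(s)))+\cK$$
if $G$ has a least element $s>1$, and $\eci(T(A))=T(\rho(A))+\cK$ otherwise.
\end{corollary}
\begin{proof}
The first assertion holds because $G_+\subset\cU(A)$ generates $M$.
For the others we must decide when $H_{\rho(y)}$ is compact.
For $h<1$ and $1\leq g<h^{-1}$, its matrix entry at $(gh,g)$ is $\hat y(h)$.
So compactness forces $\hat y(h)=0$ unless the interval $[1,h^{-1})$ is finite.
The interval is finite exactly when $s$ exists and $h$ is a negative power of $s$.
If $s$ does not exist, it follows that $y\in A$.
If it does, then $y=a+y_0$ with $a\in A$ and $y_0\in\{s\}''\cong L^\infty(\mathbb{T})$.
An element of $G_+$ that is not a power of $s$ exceeds all powers of $s$.
Hence $H_{\rho(y)}=H_{\rho(y_0)}$ is the direct sum of zero and the classical Hankel operator with symbol $y_0$.
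By Hartman's theorem (see \cite{Pe}) it is compact if and only if $y_0\in H^\infty+C$.
\end{proof}

\begin{remark}\label{remN}
Let $M$ be diffuse, $\cH=H^2$, and let $r$ be a non-central invariant projection.
Then $T_r$ is fixed by all inner elements, but $T_r\notin T(M')+\cK$.
Indeed, suppose that $K=T_r-T_{\rho(y)}$ is compact, where $\rho(y)$ again denotes right multiplication.
For $u_n$ as in Lemma \ref{null},
$$\|ru_n-u_nr\|_2^2=\|ru_n\|_2^2-\|u_nr\|_2^2\to0 .$$
So $T_{u_n}^*KT_{u_n}$ converges weakly both to $K$ and to $0$, and $K=0$.
From $\langle Ka,1\rangle=\langle K1,a\rangle=0$ for $a\in A$ we get $y=r$.
But (S1) shows that $A$ contains the non-zero space $rM(1-r)$, on which $T_r=1$ and $T_{\rho(r)}=0$.
\end{remark}

The trace is essential for the rank count in Proposition \ref{gen}.
Our results therefore do not cover subdiagonal algebras of infinite von Neumann algebras, such as the nest algebras of \cite{CP} or those semicrossed products of \cite{Has} whose crossed product is not finite.

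\begin{question}
Does Theorem \ref{thmA} hold for every maximal subdiagonal algebra of a von Neumann algebra with separable predual?
\end{question}

\end{document}
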